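\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Yang--Yang action and asymptotic expansions\\ of the arbitrary-$\beta$ two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the angular integral of the $\beta$ two-matrix model is the exponential of a Yang--Yang action, up to a factor between $1/N!$ and $1$. This holds for every $N$, every $\beta>0$ and all real spectra, and we find the optimal constants. We obtain the large $\beta$ expansion of the convergent model to all orders, with a closed formula for the first subleading free energy. The formula conjectured by Berg\`ere, Eynard, Marchal and Prats-Ferrer misses a term for every $N\ge2$. At large $N$, we show that the same action gives the leading order for all stable potentials, and we prove the all-order topological expansion, uniformly in $\beta$, for potentials close to Gaussian.
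\end{abstract}

\tableofcontents

\section{Introduction: the two-matrix model at arbitrary $\beta$}

Two coupled hermitian matrices describe the Ising model on a random surface, and they give spectral curves of any degree. Berg\`ere, Eynard, Marchal and Prats-Ferrer \cite{BEMP} deformed this model to arbitrary $\beta$ and derived its loop equations. They solved these formally as $\beta\to\infty$ at fixed $N$, by a Bethe ansatz, a Yang--Yang action and a topological recursion. Since little was known about the angular integral, the link between this solution and the integral itself remained open. In this article we establish that link, and we extend it beyond the limit $\beta\to\infty$.

\subsection{The partition function}

Let $X={\rm diag}(x)$, $Y={\rm diag}(y)$ and $\Delta(x)=\prod_{i<l}(x_i-x_l)$. The model is
\begin{equation}\label{Z}
Z=\int_{\R^N\times\R^N}dx\,dy\;|\Delta(x)\Delta(y)|^{2\beta}\;
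e^{-\frac{N\beta}{T}\tr[V_1(X)+V_2(Y)]}\;I_\beta(X,Y),
\end{equation}
where $T>0$, and $\beta=1$ is the hermitian case. The potentials are real polynomials. We always assume that they are \emph{stable}: for some $\delta>0$,
\begin{equation}\label{stable}
V_1(\xi)+V_2(\eta)-\xi\eta\ \ge\ \delta(\xi^2+\eta^2)-C\qquad(\xi,\eta\in\R).
\end{equation}

\subsection{The angular integral}

Let $E(x,y)$ be the Dunkl kernel of the symmetric group $\mathfrak S_N$ with multiplicity $\beta$ \cite{Op,RdJ}. It is the entire joint eigenfunction of the Dunkl operators with eigenvalues $y_i$, normalized by $E(0,y)=1$. It is symmetric in its two arguments and invariant under their simultaneous permutation, and $E(tx,y)=E(x,ty)$. For $w\in\mathfrak S_N$ put $F_w=E\big(x,\beta(y_{w(1)},\dots,y_{w(N)})\big)$. The eigenvalue equations read
\begin{equation}\label{KZ}
\frac1\beta\,\partial_{x_i}F_w=y_{w(i)}F_w-\sum_{l\ne i}\frac{F_w-F_{w\circ(il)}}{x_i-x_l}.
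\end{equation}
We set
\[
M_{ij}(x,y)=\frac1{N!}\sum_{w(i)=j}F_w,\qquad I(x,y)=\frac1{N!}\sum_wF_w,\qquad I_\beta(X,Y)=I\Big(x,\frac NTy\Big).
\]
Summing \eqref{KZ} over $w(i)=j$ gives the Dunkl equation for $M_{ij}$. The other conditions imposed on $M_{ij}$ in \cite{BE,BEMP} follow from the symmetries of $E$. Thus $I_\beta$ is the multivariate Bessel function, which for $\beta=\frac12,1,2$ is the Itzykson--Zuber integral.

\subsection{Earlier work}

Remark 6.1 of \cite{BEMP} suggests that the Yang--Yang action is the large $\beta$ limit of the true action. Section 7.7 there conjectures that the subleading free energy is $f_1=-\frac12\ln\det\cH$, where $\cH$ is the Hessian of the Yang--Yang action. This was checked for $N=1$.

The closest later result at large $\beta$ is due to Petrov and Xu \cite{PX}, following Gorin and Marcus \cite{GM}. They prove strict convexity of the energy in the Gelfand--Tsetlin integral for $I$. This gives access to its Laplace asymptotics for fixed $N$ and distinct $x_i$. Graczyk and Sawyer \cite{GS} proved two-sided estimates for $I$ with constants depending on $N$ and $\beta$; see \cite{La} for the present state of such estimates.

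At large $N$, Matytsin's formula \cite{Ma} was proved by Guionnet and Zeitouni \cite{GZ} in the classical cases, and by Huang and McSwiggen \cite{HM} for multiplicities at least $\frac12$. All-order expansions are known for the unitary angular integral \cite{No}, for hermitian multi-matrix models near the Gaussian point \cite{GMS,MS}, and for the one-matrix model at arbitrary $\beta$ \cite{BG}. We know of no such result for \eqref{Z} at general $\beta$.

Several of our tools are borrowed. The use of \eqref{KZ} as an ordinary differential system goes back to de Jeu \cite{dJ,RdJ}. The relation between its semiclassical limit and the Calogero--Moser Lax matrix is known \cite{MTV}, and so is the appearance of Hessians in such limits \cite{RV}. Proposition \ref{adiab} is the usual adiabatic expansion \cite{Ka}. Section \ref{secflow} uses the projection method \cite{OP} and a finite $N$ version of the path action of \cite{Ma,BBMP}. The contraction argument of Section \ref{sectop} follows the approach of \cite{GMS,Ch}. Our main point is that the radial system is both symmetric and of Perron--Frobenius type, which turns its semiclassical limit into exact inequalities.

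\section{Summary of the main results}

We use the notations
\[
n=\tfrac12N(N-1),\quad \kappa=\sum_{j=1}^Nj\ln j-n,\quad e=(1,\dots,1)^t,\quad \cC=\{x_1>\dots>x_N\}.
\]
On functions on $\mathfrak S_N$, let $D$ be multiplication by $D(w)=\sum_ix_iy_{w(i)}$, and let
\[
(Lf)(w)=\sum_{i<l}\big(f(w)-f(w\circ(il))\big).
\]
Let $\lambda(x,y)$ be the largest eigenvalue of $D-L$, and define
\begin{equation}\label{Phi}
\Phi(x,y)=\int_0^1\lambda(tx,y)\,\frac{dt}t .
\end{equation}
This function does not depend on $\beta$.

\medskip
$\bullet$ In Sections \ref{secsys} and \ref{secYY} we compare the angular integral with the Yang--Yang action.

\begin{theorem}\label{T1}
For all $N\ge1$, $\beta>0$ and $x,y\in\R^N$,
\begin{equation}\label{bound}
\boxed{\;c_N(\beta)\ \le\ I(x,y)\,e^{-\beta\Phi(x,y)}\ \le\ 1\;}\qquad
c_N(\beta)=\prod_{j=1}^N\frac{\Gamma(j\beta)}{\Gamma(\beta)}\,\frac{(e/\beta)^{(j-1)\beta}}{j^{j\beta}} .
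\end{equation}
Both constants are optimal, and $1/N!\le c_N(\beta)\le1/\sqrt{N!}$. For $x,y\in\cC$,
\begin{equation}\label{YYPhi}
\Phi=\tr(XAYA^{-1})-\ln\det A-\ln\Delta(x)\Delta(y)+\kappa .
\end{equation}
Here $A=A(x,y)$ is a critical point of the right side under the constraint $Ae=e$, and $A^{-1}$ is doubly stochastic with positive entries.
\end{theorem}

Up to a constant factor, the Yang--Yang action of \cite{BEMP} is
\begin{multline*}
\cS(x,y,A,u)=\frac NT\tr\big[V_1(X)+V_2(Y)-XAYA^{-1}\big]\\
-\ln\Delta(x)\Delta(y)+\ln\det A-u^t(Ae-e).
\end{multline*}
By \eqref{YYPhi}, eliminating $(A,u)$ from $\cS$ gives, up to an additive constant,
\[
\cA(x,y)=\frac NT\tr[V_1(X)+V_2(Y)]-2\ln|\Delta(x)\Delta(y)|-\Phi\Big(x,\frac NTy\Big).
\]

$\bullet$ In Section \ref{secWKB} we treat the WKB regime. As $N$ is fixed, we rescale to $T=N$.

\begin{theorem}\label{T2}
Fix $N$ and let $\beta\to\infty$.

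(a) There is an asymptotic expansion $I\sim e^{\beta\Phi}\sum_{r\ge0}a_r\beta^{-r}$ with real-analytic coefficients and $a_0>0$. It is uniform on compact subsets of $\R^{2N}$, including coinciding eigenvalues. On $\cC\times\cC$,
\begin{equation}\label{amp}
a_0^{-2}=\frac{N!}{\det A}\,\det_{i,j}\big(A_{ij}(A^{-1})_{ji}\big).
\end{equation}

(b) Suppose that $\cA$ has a unique minimizer $(s,\tilde s)$ in $\cC\times\cC$, and that it is nondegenerate. This is always so if $V_1,V_2$ are convex and $\inf V_1''\cdot\inf V_2''>1$. Then $s$ solves the Bethe equations \eqref{Bethe}, and
\[
\ln Z\sim\beta\big(\kappa-\cS\big)+N\ln\frac{2\pi}\beta+\frac32\ln N!+\sum_{h\ge1}\beta^{1-h}f_h,
\]
with
\begin{equation}\label{f1}
\boxed{\;f_1=-\frac12\ln|\det\cH|+\ln\Delta(s)\Delta(\tilde s)-(N-1)\ln\det A\;}
\end{equation}
Here $\cS$ and its Hessian $\cH$, of size $N^2+3N$, are evaluated at $(s,\tilde s,A(s,\tilde s),e)$. The correlators also have complete expansions, given in \eqref{Wn}.

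(c) For every $N\ge2$, the sum of the last two terms of \eqref{f1} depends on the potentials. So the conjecture $f_1=-\frac12\ln\det\cH$ is false for $N\ge2$, even up to an additive constant.
\end{theorem}

$\bullet$ In Section \ref{secN} we let $N$ and $\beta$ vary together, with $T$ fixed.

\begin{theorem}\label{T3}
(a) If $|x_i|,|y_j|\le R$ and $\beta N\ge2$, then
\[
0\le\Phi\Big(x,\frac NTy\Big)-\frac1\beta\ln I_\beta(X,Y)\le C(R,T)\,N^2\,\frac{\ln(\beta N)}{\sqrt{\beta N}} .
\]
(b) For all stable potentials and $\beta N\ge1$,
\[
\big|\ln Z+\beta\min\cA\big|\le C(V_1,V_2,T)\,N\ln\big(2N(1+\beta)\big).
\]
\end{theorem}

Let $N\to\infty$ with bounded spectra. By (a), $(\beta N^2)^{-1}\ln I_\beta-N^{-2}\ln I_1\to0$ along every sequence with $\beta N\to\infty$. So the limit found in \cite{GZ} holds in this whole range, including $\beta\to0$. By (b), the Bethe ansatz gives the leading free energy whenever $\beta N/\ln N\to\infty$, with no one-cut or off-criticality assumption.

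\medskip
$\bullet$ In Section \ref{sectop} we prove the topological expansion. We rescale to $T=1$ and put
\[
\hbar=\frac1N-\frac1{\beta N},\qquad g_s^2=\frac1{\beta N^2},\qquad \epsilon=\max\Big(\frac1N,\frac1{\beta N}\Big),
\]
together with $p_r=\frac1N\tr X^r$ and $q_r=\frac1N\tr Y^r$.

\begin{theorem}\label{T4}
For $\omega>1$ and $d\ge1$ there is $\eta_0>0$ with the following property. Let $V_i(\xi)=\frac\omega2\xi^2+Q_i(\xi)$, where $Q_i$ has degree at most $d+1$ and coefficients bounded by $\eta_0$. Assume that ${\rm sgn}(\xi)Q_i'(\xi)\ge-1$ on $\R$; convex $Q_i$ satisfy this. Then for every $K$, as $\epsilon\to0$,
\[
g_s^2\ln\frac Z{Z|_{Q=0}}=\sum_{g+k<K}g_s^{2g}\hbar^kF_{g,k}+O(\epsilon^K).
\]
The cumulant of any $\nu$ of the variables $p_r,q_r$ equals
\[
g_s^{2\nu-2}\sum_{g+k<K}g_s^{2g}\hbar^kc_{g,k}+O(\epsilon^K).
\]
The coefficients are independent of $N$ and $\beta$. They are analytic in the coefficients of $Q_1,Q_2$, and their Taylor series are those of the formal model.
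\end{theorem}

No relation between $N$ and $\beta$ is required. In particular we get the complete $1/N$ expansion at every fixed $\beta>0$. Unlike the first three theorems, this one is perturbative in the potentials.

\section{The angular integral as a linear differential system}\label{secsys}

Fix $x,y\in\R^N$. Write $F(t)$, $\lambda(t)$, $\Phi(t)$ for the values at $(tx,y)$, and $\|\cdot\|$ for the Euclidean norm. Multiplying \eqref{KZ} by $x_i$ and summing over $i$ gives
\begin{equation}\label{ODE}
tF'=\beta H(t)F,\qquad H(t)=tD-L,\qquad F(0)=\mathbf 1 .
\end{equation}
The matrix $H(t)$ is symmetric and irreducible, and its off-diagonal entries are nonnegative. By the Perron--Frobenius theorem, $\lambda(t)$ is a simple eigenvalue with a positive unit eigenvector $v(t)$. Both are therefore real-analytic in $(t,x,y)$. Since $\lambda(0)=0$ and $v(0)=\mathbf 1/\sqrt{N!}$, the function $\Phi$ is real-analytic on $\R^{2N}$, and
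\[
x\cdot\nabla_x\Phi=y\cdot\nabla_y\Phi=\lambda .
\]
The operator $L$ commutes with translations and with inversion on $\mathfrak S_N$. Hence $\Phi$ is symmetric in the $x_i$, in the $y_j$, and under $x\leftrightarrow y$.

\subsection{Monotonicity and comparison}

\begin{lemma}\label{mono}
(i) The function $\|F(t)\|e^{-\beta\Phi(t)}$ is nonincreasing for $t\ge0$.

(ii) If $tg'\ge\beta Hg$ entrywise for $t\ge t_0\ge0$, and $g(t_0)\ge0$, then $g\ge0$ for $t\ge t_0$.

(iii) We have $F>0$ and $\min D\le\Phi\le\max D$. Changing $D$ by at most $\delta$ in the sup norm changes $\Phi$ and $\beta^{-1}\ln I$ by at most $\delta$.
\end{lemma}

\begin{proof}
For (i), note that $t(\ln\|F\|)'=\beta\,F^tHF/\|F\|^2\le\beta\lambda=\beta t\Phi'$.

For (ii), write $g=g_+-g_-$. Since $g_-^tHg_+\ge0$, we get $\frac t2(\|g_-\|^2)'\le\beta\lambda\|g_-\|^2$. As $\lambda(t)/t$ is bounded, Gronwall's lemma gives $g_-=0$.

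The claims on $\Phi$ in (iii) follow from the variational formula for $\lambda$. For the others, use (ii) to compare $F$ with $e^{\beta t\min D}\mathbf 1$, and with $e^{\pm\beta t\delta}$ times the solution for the modified $D$.
\end{proof}

\subsection{Expansion at large $\beta$}

\begin{proposition}\label{adiab}
We have $e^{-\beta\Phi}F\sim\sum_{r\ge0}\beta^{-r}\phi_r$ locally uniformly on $\R^{2N}$. The $\phi_r$ are real-analytic, and $\phi_0=\sqrt{N!}\,v$.
\end{proposition}

\begin{proof}
The vector $\phi=e^{-\beta\Phi(t)}F(t)$ solves $t\phi'=\beta(H-\lambda)\phi$. We construct $\phi_r(t)$ with $v^t\phi_r'=0$, a property that $\phi_0$ has. Given $\phi_r$, let $\chi\perp v$ solve $(H-\lambda)\chi=t\phi_r'$, and put
\[
\phi_{r+1}=\chi-v\int_0^tv^t\chi' .
\]
Then $v^t\phi_{r+1}'=0$ and $\phi_{r+1}(0)=0$. The remainder $\rho=\phi-\sum_{r\le K}\beta^{-r}\phi_r$ satisfies
\[
t\rho'=\beta(H-\lambda)\rho-\beta^{-K}t\phi_K',\qquad\rho(0)=0 .
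\]
Since $H-\lambda\le0$ as a quadratic form, $\|\rho(1)\|\le\beta^{-K}\int_0^1\|\phi_K'\|\,dt$. As $K$ is arbitrary, this proves the expansion.
\end{proof}

Averaging over $w$ gives the expansion in Theorem \ref{T2}(a), with $a_0=\sum_wv_w/\sqrt{N!}$.

\section{The Yang--Yang action}\label{secYY}

In this section $x,y\in\cC$ unless stated otherwise. We set
\begin{gather*}
\Sigma=\Phi+\ln\Delta(x)\Delta(y),\qquad P=\nabla_x\Sigma,\\
U(x)=\sum_{i\ne l}\frac1{(x_i-x_l)^2},\qquad m_{ij}=\frac{\sum_{w(i)=j}v_w}{\sum_wv_w}.
\end{gather*}
The matrix $m$ is doubly stochastic with positive entries.

\subsection{The Lax matrix}

Insert $F=e^{\beta\Phi}\phi$ in \eqref{KZ} and let $\beta\to\infty$. By Proposition \ref{adiab}, $\phi\to\sqrt{N!}\,v$ locally uniformly, so $\beta^{-1}\partial_{x_i}\phi\to0$ as a distribution. Summing the limiting identity over $w(i)=j$ gives
\begin{equation}\label{Lax}
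Bm=mY,\qquad B_{ii}=P_i,\qquad B_{il}=-\frac1{x_i-x_l}\quad(i\ne l).
\end{equation}
Exchanging $x$ and $y$ gives
\begin{equation}\label{dual}
\tilde Bm^t=m^tX,\qquad\tilde B_{jj}=\partial_{y_j}\Sigma,\qquad\tilde B_{jk}=-\frac1{y_j-y_k}\quad(j\ne k).
\end{equation}
The columns of $m$ are eigenvectors of $B$ with distinct eigenvalues, so $m$ is invertible. We also get
\begin{equation}\label{HJ}
\tr XB=x\cdot P=y\cdot\nabla_y\Sigma=\lambda+n,\qquad |P|^2=|y|^2+U(x),
\end{equation}
where the last identity is $\tr B^2=\tr Y^2$.

We call \emph{frozen} any limit in which $D(\id)-D(w)\to\infty$ for all $w\ne\id$. The diagonal of $L$ equals $n$ and its other entries are bounded. So in a frozen limit
\begin{equation}\label{frozen}
v\to\delta_{\id},\qquad m\to\Id,\qquad\lambda+n-x\cdot y\to0 .
\end{equation}
An example is $(tx,y)$ with $t\to\infty$. Since $\cC\times\cC$ is connected, it follows that $\det m>0$.

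\subsection{Identification of the action}

\begin{proposition}\label{crit}
Let $A=(m^t)^{-1}$. Then $(A,e)$ is a critical point of
\[
g(A,u)=-\tr(XAYA^{-1})+\ln\det A-u^t(Ae-e),
\]
and $\Sigma=\tr XB+\ln\det m+\kappa$. In other words, \eqref{YYPhi} holds.
\end{proposition}

\begin{proof}
Under a variation $\delta A=\xi A$ we have
\begin{equation}\label{dg}
\delta g=\tr\Big(\xi\big([X,AYA^{-1}]+\Id-Ae\,u^t\big)\Big)-\delta u^t(Ae-e).
\end{equation}
For our $A$ we have $Ae=e$, $AYA^{-1}=B^t$ and $[X,B^t]=ee^t-\Id$. So $\delta g=0$ at $u=e$.

Let $\Psi=\tr XB+\ln\det m$, which is the critical value of $-g$. Replace $y$ by $ty$. By criticality and \eqref{HJ}, $t\partial_t\Psi=\tr XB=t\partial_t\Sigma$. Thus $\Sigma-\Psi$ is independent of $t$, and we compute it as $t\to0$.

Since $e^tB^b=e^tY^bm^{-1}$, we have for all $y\in\cC$
\begin{equation}\label{Gram}
\det_{0\le a,b<N}\big(e^tB^bX^ae\big)=\frac{\Delta(x)\Delta(y)}{\det m}.
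\end{equation}
As $t\to0$ we have $\nabla_x\Phi\to0$. So $B$ tends to the matrix $B_0$ given by
\[
(B_0f)_i=\sum_{l\ne i}\frac{f_i-f_l}{x_i-x_l}.
\]
It kills $e$, and it maps $X^ae$ to $(N-a)X^{a-1}e$ plus lower powers. The matrix in \eqref{Gram} therefore becomes triangular, with diagonal entries $N(N-1)\cdots(N-a)$. Its determinant tends to $\prod_jj^j$. Finally $\Phi\to0$ and $\tr XB\to n$, so $\Sigma-\Psi=\kappa$.
\end{proof}

Together with \eqref{frozen}, this shows that in any frozen limit
\begin{equation}\label{Sinf}
\Sigma=x\cdot y+\kappa+o(1).
\end{equation}

\subsection{Proof of the optimal bounds}

For all real $x,y$, the Cauchy--Schwarz inequality and Lemma \ref{mono}(i) give
\[
I\le\|F\|/\sqrt{N!}\le e^{\beta\Phi},
\]
with equality at $x=0$.

For the lower bound we may assume $x,y\in\cC$, by symmetry and continuity. We use the following result of R\"osler and de Jeu \cite[Theorem 2 and the value of $v_e$ following it]{RdJ}, with the constant evaluated by Mehta's integral:
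\[
\lim_{z\to+\infty}z^{\beta n}e^{-z\,x\cdot y}E(zx,y)=\big(\Delta(x)\Delta(y)\big)^{-\beta}\prod_{j=1}^N\frac{\Gamma(1+j\beta)}{\Gamma(1+\beta)} .
\]
Take $z=\beta t$ and compare with \eqref{Sinf}. We find
\[
\lim_{t\to\infty}F_{\id}(t)\,e^{-\beta\Phi(t)}=N!\,\beta^{-\beta n}e^{-\beta\kappa}\prod_{j=1}^N\frac{\Gamma(j\beta)}{\Gamma(\beta)}=N!\,c_N(\beta).
\]
Since $F>0$, Lemma \ref{mono}(i) gives for every $t\ge1$
\[
N!\,I\,e^{-\beta\Phi}\ \ge\ \|F(1)\|e^{-\beta\Phi(1)}\ \ge\ \|F(t)\|e^{-\beta\Phi(t)}\ \ge\ F_{\id}(t)e^{-\beta\Phi(t)} .
\]
Letting $t\to\infty$ proves \eqref{bound}.

To see that $c_N$ is optimal, let $r(t)$ be the norm of $(F_w/F_{\id})_{w\ne\id}$, and let $\delta=\min_{w\ne\id}(D(\id)-D(w))>0$. We have $tF_{\id}'\ge\beta(tD(\id)-n)F_{\id}$, and $L\ge0$ as a quadratic form. So \eqref{ODE} gives
\[
tr'\le\beta\big[(n-\delta t)r+\sqrt n\,\big].
\]
Hence $r\to0$, and $I(tx,y)e^{-\beta\Phi(t)}\to c_N(\beta)$.

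Finally, write $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\mu(z)}$. Then $c_N=\prod_jj^{-1/2}e^{\mu(j\beta)-\mu(\beta)}$. The classical inequalities $-\frac1{2z}<\mu'(z)<0$ give $1/N!\le c_N\le1/\sqrt{N!}$. Theorem \ref{T1} is proved.

\subsection{The Calogero--Moser flow and convexity}\label{secflow}

\begin{lemma}\label{flow}
Fix $y\in\cC$. Every solution of $\dot x=P(x,y)$ in $\cC$ exists for all later times $\tau$. Along it, $\frac d{d\tau}\nabla_y\Sigma=y$, and $x(\tau)=\tau y+O(1)$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{HJ}, $\frac d{d\tau}\partial_{y_j}\Sigma=\frac12\partial_{y_j}|P|^2=y_j$. By \eqref{dual}, $x(\tau)$ is then the spectrum of $\tilde B(0)+\tau Y$. So $x(\tau)$ is bounded on bounded time intervals. As $\Sigma$ increases along the flow, $\Delta(x)$ stays away from $0$ on such intervals, and the solution is global. The asymptotics follow from Gershgorin's theorem.
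\end{proof}

\begin{proposition}\label{convex}
The function $\frac12(|x|^2+|y|^2)-\Sigma(x,y)$ is convex on $\cC\times\cC$.
\end{proposition}

\begin{proof}
Put $h_t(x)=\frac1{2t}(|x|^2+|y|^2)-\Sigma(x/t,y)+\kappa$. By \eqref{HJ},
\[
\partial_th_t+\tfrac12|\nabla h_t|^2=\tfrac12U .
\]
Consider $C^1$ paths $\gamma:(0,1]\to\cC$ with $\gamma(1)=x$ and $\gamma(t)=y+O(t)$. By \eqref{Sinf}, $h_t(\gamma(t))\to0$ as $t\to0$. Also
\[
\frac d{dt}h_t(\gamma(t))=\tfrac12\big(|\gamma'|^2+U(\gamma)\big)-\tfrac12|\gamma'-\nabla h_t|^2 .
\]
The last term vanishes for $\gamma(t)=t\,z(1/t)$, where $z$ is the flow line with $z(1)=x$. This path is admissible by Lemma \ref{flow}. Hence
\[
h_1(x)=\min_\gamma\frac12\int_0^1\big(|\gamma'|^2+U(\gamma)\big)\,dt .
\]
The integrand is convex in $\gamma$, and the endpoint conditions are linear in $(\gamma,x,y)$. So the minimum is convex in $(x,y)$.
\end{proof}

\subsection{The amplitude}

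We now prove \eqref{amp}. Put $J_{ji}=m_{ij}(m^{-1})_{ji}=A_{ij}(A^{-1})_{ji}$, and let $\Sigma_{xy}=(\partial P_i/\partial y_j)$. Varying $y$ in \eqref{Lax} at fixed $x$ gives $\delta y_j=\sum_iJ_{ji}\delta P_i$. Thus $J\Sigma_{xy}=\Id$. By \eqref{frozen} and connectedness, $\det J>0$.

The Calogero--Moser equation for $I$ says that $\psi=(\Delta(x)\Delta(y))^\beta I$ satisfies
\[
\nabla_x^2\psi=\beta(\beta-1)U\psi+\beta^2|y|^2\psi .
\]
Insert $\psi=e^{\beta\Sigma}a$. The terms in $\beta^2$ cancel by \eqref{HJ}. Divide by $\beta$ and let $\beta\to\infty$ in the sense of distributions. Along the flow of Lemma \ref{flow} we obtain
\[
\frac d{d\tau}\ln a_0^2=-\nabla_x^2\Sigma-U .
\]
Next, differentiate $|P|^2=|y|^2+U$ once in $y$ and once in $x$. This gives $\frac d{d\tau}\Sigma_{xy}=-\Sigma_{xx}\Sigma_{xy}$, hence
\[
\frac d{d\tau}\ln\det J=\nabla_x^2\Sigma .
\]
Lastly, $\ln\det m=\Sigma-y\cdot\nabla_y\Sigma-\kappa$ by Proposition \ref{crit}. So
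\[
\frac d{d\tau}\ln\det m=|P|^2-|y|^2=U .
\]
Therefore $a_0^2\det J\det m$ is constant along the flow. The limit $\tau\to\infty$ is frozen, so the constant is $1/N!$. This completes the proof of Theorem \ref{T2}(a).

\section{The WKB regime}\label{secWKB}

Here $T=N$, so that $\cA=\tr[V_1(X)+V_2(Y)]-\Sigma-\ln\Delta(x)\Delta(y)$ on $\cC\times\cC$.

\subsection{The Bethe roots}

By \eqref{stable} and $\Phi\le\max D$, the function $\cA$ tends to $+\infty$ at infinity and at the boundary of $\cC\times\cC$. So it has a minimizer $(s,\tilde s)$. Put $S={\rm diag}(s)$ and $\tilde S={\rm diag}(\tilde s)$.

At the minimizer, $B_{ii}=V_1'(s_i)-\sum_{l\ne i}(s_i-s_l)^{-1}$. This means $e^tB=e^tV_1'(S)$, and likewise $e^t\tilde B=e^tV_2'(\tilde S)$. Multiplying the second identity by $m^t$ and using \eqref{dual} gives $mV_2'(\tilde S)e=Se$. With \eqref{Lax} we obtain the Bethe equations of \cite{BEMP}:
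\begin{equation}\label{Bethe}
(V_2'(B)-S)e=0,\qquad e^t(V_1'(S)-B)=0,\qquad[S,B]=\Id-ee^t .
\end{equation}

In the convex case, choose $c>0$ with $\inf V_1''>c^2$ and $\inf V_2''>c^{-2}$. Since $\Sigma(cx,y/c)=\Sigma(x,y)$, Proposition \ref{convex} shows that $\frac12(c^2|x|^2+c^{-2}|y|^2)-\Sigma$ is convex. So is $-\ln\Delta$. Hence $\cA''>0$ everywhere, and the minimizer is unique and nondegenerate.

\subsection{Expansion to all orders}

We have
\[
Z=(N!)^2\int_{\cC\times\cC}e^{-\beta\cA}\,\big(Ie^{-\beta\Phi}\big)\,dx\,dy .
\]
By \eqref{bound} the second factor is at most $1$. So the complement of any neighborhood of the minimizer contributes an exponentially small fraction of $e^{-\beta\min\cA}$. Near the minimizer we insert Theorem \ref{T2}(a) and apply Laplace's method. This gives a complete expansion of $\ln Z$, which starts with
\begin{equation}\label{Laplace}
Z=(N!)^2\Big(\frac{2\pi}\beta\Big)^N\frac{a_0\,e^{-\beta\cA}}{\sqrt{\det\cA''}}\,\big(1+O(\beta^{-1})\big).
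\end{equation}
By Proposition \ref{crit}, $\cA=\cS-\kappa$ at this point.

The same method applies to the cumulant $W_\nu$ of the resolvents $\tr(z_a-X)^{-1}$, $a=1,\dots,\nu$, for nonreal $z_a$. It gives
\begin{equation}\label{Wn}
W_\nu\sim\sum_{g\ge0}\beta^{1-\nu-g}\,W_\nu^{(g)}(z_1,\dots,z_\nu).
\end{equation}
Each coefficient is a finite sum over connected Wick contractions of derivatives of the resolvents at $s$. It is therefore a rational function with poles only at the Bethe roots. This is the structure assumed in the recursion of \cite{BEMP}. In particular,
\[
W_1^{(0)}=\sum_i\frac1{z_1-s_i},\qquad W_2^{(0)}=\sum_{i,j=1}^N\frac{(\cA''^{\,-1})_{ij}}{(z_1-s_i)^2(z_2-s_j)^2}.
\]

\subsection{The subleading free energy}

Let $g''$ be the block of $\cH$ in the variables $(A,u)$. We show in the appendix that
\begin{equation}\label{detg}
|\det g''|=\Delta(x)^2\Delta(y)^2(\det A)^{1-2N}\det J .
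\end{equation}
In particular $g''$ is invertible, and $\cA''$ is its Schur complement in $\cH$. So $\cA''^{\,-1}$ may be replaced by $\cH^{-1}$ in $W_2^{(0)}$, as in \cite{BEMP}. Moreover $\det\cH=\det g''\det\cA''$. Combining this with \eqref{amp} and \eqref{detg} gives
\[
\frac{a_0^2}{\det\cA''}=\frac{\Delta(s)^2\Delta(\tilde s)^2}{N!\,|\det\cH|\,(\det A)^{2N-2}} .
\]
Inserting this in \eqref{Laplace} proves \eqref{f1}, and Theorem \ref{T2}(b) follows.

\subsection{Example: Gaussian potentials}

Take $V_1(\xi)=V_2(\xi)=\frac\omega2\xi^2$ with $\omega>1$. In the variables $x'=\sqrt\omega\,x$ and $y'=\sqrt\omega\,y$, up to a constant,
\[
\cA=\tfrac12(|x'|^2+|y'|^2)-2\ln\Delta(x')\Delta(y')-\Phi(x',y'/\omega).
\]
The last term is bounded by $|x'||y'|/\omega$. So the minimizer stays bounded in these variables as $\omega\to\infty$, and $\Delta(s)\Delta(\tilde s)=O(\omega^{-n})$. Also $\det A\ge1$, since $A^{-1}$ is stochastic. For $N\ge2$, the sum of the last two terms of \eqref{f1} thus tends to $-\infty$. This proves Theorem \ref{T2}(c).

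For $N=2$ everything is explicit. Both spectra are centered at the minimizer, and with $z=\Delta(s)\Delta(\tilde s)$ we have $\lambda=\sqrt{1+z^2/4}-1$. The saddle point equation $\omega z/2=2+\lambda$ gives $z=4\omega/(\omega^2-1)$ and $\det A=\omega$. The term missing from the conjecture is $\ln\frac4{\omega^2-1}$.

\section{The large $N$ regime at leading order}\label{secN}

We prove Theorem \ref{T3}. Now $D$, $H$ and $\Phi$ are taken at $(x,Ny/T)$.

\subsection{The angular integral}

The left inequality in (a) is contained in \eqref{bound}. For the right one, put $\Lambda=R^2/T$, so that $|D|\le\Lambda N^2$, and put $K=\lceil\sqrt{\beta N}\,\rceil\ge2$. Round the $x_i$ to $K$ equally spaced values in $[-R,R]$. By Lemma \ref{mono}(iii), this changes $\Phi$ and $\beta^{-1}\ln I_\beta$ by $O(N^2/K)$.

\emph{First step: the eigenvector is not too uneven.} Let $t\in[0,1]$, and let $\bar v$ be the average of $v=v(t)$. This vector is invariant under the stabilizer of $x$, whose index is at most $K^N$. Hence $\max v\le K^N\bar v$.

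Suppose that a permutation is a product of $r$ transpositions and no fewer. It has at least $r$ transpositions inside its cycles, and each of them lowers $r$ by one. By induction it has at least $r!$ minimal factorizations. Expanding the exponential, we see that every entry of $e^{-L/N}$ is at least $e^{-N/2}N^{-N}$. Since $e^{H/N}\ge e^{-\Lambda N}e^{-L/N}$ entrywise,
\[
e^{\Lambda N}v_w\ge e^{\lambda/N}v_w=(e^{H/N}v)_w\ge e^{-\Lambda N-N/2}\,\frac{N!}{N^N}\,\bar v .
\]
Consequently $\min v/\max v\ge K^{-CN}$.

\emph{Second step: comparison.} Let $t_j=j/K$. On $[t_j,t_{j+1}]$ we have, entrywise,
\[
H(t)v(t_j)\ge\big(\lambda(t)-2(t-t_j)\Lambda N^2\big)v(t_j).
\]
Use Lemma \ref{mono}(ii) to compare $F$ with a time-dependent multiple of $v(t_j)$. This gives
\[
\min F(t_{j+1})\ge K^{-CN}\min F(t_j)\,\exp\Big(\beta\int_{t_j}^{t_{j+1}}\big(\lambda(t)-2(t-t_j)\Lambda N^2\big)\frac{dt}t\Big).
\]
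On this interval $(t-t_j)/t\le1/(j+1)$. Taking the product over $0\le j<K$ yields
\[
\Phi-\frac1\beta\ln I_\beta\le CN^2\Big(\frac{K\ln K}{\beta N}+\frac{\ln K}K\Big),
\]
which proves (a).

\subsection{The free energy}

Stability and $\Phi\le\max D$ give $\cA\ge2cN(|x|^2+|y|^2)-CN^2$ for some $c>0$. Evaluating at $x_i=y_i=-i/N$ gives $\min\cA\le CN^2$. Hence, outside a ball of radius $O(\sqrt N)$,
\[
\cA-\min\cA\ge cN(|x|^2+|y|^2).
\]
This ball has volume at most $C^N$. Using \eqref{bound} and $\beta N\ge1$, we get $Z\le C^Ne^{-\beta\min\cA}$.

For the lower bound, shift a minimizer $(s,\tilde s)\in\cC\times\cC$ by $(\xi,\tilde\xi)$, where $\xi,\tilde\xi\in\cC\cap(0,h)^N$ and $h\le1$. The Vandermonde determinants increase. The other terms of $\cA$ change by at most $(2N)^Ch$, because the minimizer lies in the ball. Choose $h=(2N)^{-C}/(1+\beta)$. The shifted points and their permutations fill a volume $h^{2N}$. So \eqref{bound} gives
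\[
Z\ge\frac{h^{2N}}{N!}\,e^{-\beta\min\cA-1},
\]
which proves (b).

\section{Loop equations and topological expansion}\label{sectop}

We prove Theorem \ref{T4}. Constants depend only on $\omega$ and $d$, except in the final error terms. Note that $|\hbar|\le\epsilon$ and $g_s^2\le\epsilon^2$. We assume $\epsilon\le1$.

\subsection{Loop equations for moments}

Evaluate $M_{ij}$ and $I$ at $(x,Ny)$. For a polynomial $f$ in two variables, put
\[
\tau[f]=\frac1N\sum_{i,j}\frac{M_{ij}}I\,f(x_i,y_j),\qquad\tau_{r,s}=\tau[x^ry^s].
\]
Since $F>0$, $\tau$ is a probability measure. Its marginals are the two empirical measures, so $\tau_{r,0}=p_r$ and $\tau_{0,s}=q_s$.

Let $G$ be a polynomial in the $p_u$ and $q_u$. As in \cite{BEMP}, we integrate by parts in $x_i$ with the insertion $x_i^ry_j^sM_{ij}G/I$, and sum over $i,j$. This is valid for all $\beta>0$, since $|\Delta|^{2\beta}$ is locally absolutely continuous in each variable. The singular terms coming from $|\Delta|^{2\beta}$ and from the Dunkl equation combine into
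\[
\beta\sum_{i\ne l}\frac{x_i^r(M_{ij}+M_{lj})}{x_i-x_l}=\beta\sum_iM_{ij}\Big(N\sum_{u=0}^{r-1}p_ux_i^{r-1-u}-rx_i^{r-1}\Big).
\]
Dividing by $\beta N^2$ gives
\begin{multline}\label{loop}
\av{\big(\tau[V_1'(x)x^ry^s]-\tau_{r,s+1}\big)G}=\sum_{u=0}^{r-1}\av{p_u\tau_{r-1-u,s}G}\\
-\hbar r\av{\tau_{r-1,s}G}+g_s^2\sum_{u\ge1}u\av{\tau_{r+u-1,s}\,\partial_{p_u}G}.
\end{multline}
There is a mirror equation with the two matrices exchanged. These equations are linear in the moments, and they close on products that contain at most one mixed trace.

We shall use the weights $w_k=\rho^k/(k+1)^2$, with $\rho\ge1$. They satisfy
\begin{equation}\label{weights}
\sum_{l=0}^kw_lw_{k-l}\le Cw_k,\qquad w_{k-1}\le\frac4\rho w_k,\qquad w_{k+l-1}\le\frac{(l+1)^2}\rho w_kw_l\quad(l\ge1).
\end{equation}

\subsection{First step: an a priori bound}

\begin{lemma}\label{apriori}
There is $\rho_0\ge1$, depending only on $\omega$, such that every product $\mathfrak m$ of variables $\tau_{r,s},p_u,q_u$ of total degree $k\le\epsilon^{-1/2}$ satisfies $|\av{\mathfrak m}|\le\rho_0^k$.
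\end{lemma}

\begin{proof}
Put $\sigma_k=p_{2k}+q_{2k}$, and let $G=\prod_a\sigma_{l_a}\ge0$ with all $l_a\ge1$. Add \eqref{loop}, taken at $(r,s)=(2k-1,0)$, to its mirror equation. We use three elementary bounds.

First, the hypothesis on $Q_i$ gives
\[
\xi^{2k-1}V_i'(\xi)\ge\omega\xi^{2k}-|\xi|^{2k-1}\ge\tfrac{\omega+1}2\,\xi^{2k}-C\xi^{2k-2}.
\]
Second, Young's inequality gives $\tau_{2k-1,1}+\tau_{1,2k-1}\le\sigma_k$. Third, $p_u^2\le p_{u-1}p_{u+1}$ for odd $u$, so
\[
\sum_{u=0}^{2k-2}|p_up_{2k-2-u}|\le2\sum_{l=0}^{k-1}p_{2l}\,p_{2k-2-2l}.
\]
Together these yield
\[
\av{\sigma_kG}\le C\Big[\sum_{l=0}^{k-1}\av{\sigma_l\sigma_{k-1-l}G}+k\epsilon\av{\sigma_{k-1}G}+\epsilon^2\sum_al_a\Big\langle\sigma_{k+l_a-1}\prod_{b\ne a}\sigma_{l_b}\Big\rangle\Big].
\]
On the right, the sum of the indices is $k+\sum_al_a-1$, and $\sigma_0=2$.

We prove $\av{\sigma_kG}\le w_k\prod_aw_{l_a}$ by induction on $k+\sum_al_a\le\epsilon^{-1/2}$. In this range $k\epsilon\le1$ and $\epsilon^2\sum_al_a(l_a+1)^2\le4$. By \eqref{weights}, the right side is at most $(C'/\rho)\,w_k\prod_aw_{l_a}$. So the induction closes for a large enough $\rho=\rho_0$.

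Finally, H\"older's inequality gives $|\mathfrak m|\le\sigma_k^{1/2}$ pointwise when $\mathfrak m$ has degree $k\ge1$. Hence $|\av{\mathfrak m}|\le\av{\sigma_k}^{1/2}\le\rho_0^k$.
\end{proof}

\subsection{Second step: inversion of the linear system}

Consider the vector space whose basis consists of $1$ and the ordered words $\tau_{r,s}G$, where $r+s\ge1$ and $G$ is a word in the $p_u,q_u$ with $u\ge1$. We delete factors $p_0$ and $q_0$. When $\tau_{0,0}$ appears we delete it too, and we regard the first letter of $G$ as a $\tau$. Give $\tau_{r,s}$ the weight $w_rw_s$, and give $p_u$ and $q_u$ the weight $w_u$. Extend the weight multiplicatively, and let $\|\cdot\|$ be the weighted $\ell^1$ norm. For $\rho\ge4\rho_0$ we have $w_k\ge\rho_0^k$. So Lemma \ref{apriori} gives
\begin{equation}\label{cont}
|\av f|\le\|f\|\qquad\text{if }\deg f\le\epsilon^{-1/2}.
\end{equation}

The Gaussian parts of the left sides of \eqref{loop} and its mirror are $\omega\tau_{r+1,s}-\tau_{r,s+1}$ and $\omega\tau_{r,s+1}-\tau_{r+1,s}$. As $\omega>1$, we can solve for $\av{\tau_{r+1,s}G}$ and for $\av{\tau_{r,s+1}G}$. We use the first solution when the leading letter contains $x$, and the second otherwise. This defines linear operators $\cK_0,\cK_1,\cK_2$, which are independent of $N,\beta$ and vanish on $1$, such that
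\begin{equation}\label{fix}
\av f=\pi(f)+\av{\cK f},\qquad\cK=\cK_0+\hbar\cK_1+g_s^2\cK_2 .
\end{equation}
Here $\pi(f)$ is the coefficient of $1$ in $f$.

The operator $\cK_0$ contains the first sum on the right of \eqref{loop} and the terms with $Q_i'$. It raises the degree by at most $d$. The operators $\cK_1$ and $\cK_2$ lower the degree. By \eqref{weights},
\[
\|\cK_0\|\le C\big(\rho^{-2}+\eta_0\rho^d\big),\qquad\|\cK_1\|\le Ck,\quad\|\cK_2\|\le Ck^3\quad\text{on degrees}\le k .
\]
Choose $\rho$ large and then $\eta_0\le1$ small, so that $\|\cK_0\|\le\frac12$. On degrees at most $\epsilon^{-1/2}$ we then have $\|\cK_0\|+|\hbar|\|\cK_1\|+g_s^2\|\cK_2\|\le\frac12+C\epsilon^{1/2}$, which is at most $\frac34$ for small $\epsilon$.

Fix $f$, and put $d_j=\deg f+jd$. Let $j_*$ be the largest $j$ with $d_j\le\epsilon^{-1/2}$. Iterating \eqref{fix} and using \eqref{cont}, we get
\[
\Big|\av f-\sum_{j<j_*}\pi(\cK^jf)\Big|\le(3/4)^{j_*}\|f\| .
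\]
Expand $\pi(\cK^jf)$ in powers of $\hbar$ and $g_s^2$. The coefficient of $g_s^{2g}\hbar^k$ is at most
\[
(Cjd_j^3)^{g+k}\,2^{g+k-j}\,\|f\| .
\]
Its sum over all $j$ therefore converges, to a number $b_{g,k}(f)$. The convergence is uniform for complex coefficients of $Q_i$ bounded by $\eta_0$, so $b_{g,k}(f)$ is analytic in them. The terms with $j\ge j_*$ contribute $O(e^{-cj_*})$ to it.

For $j<j_*$, consider the products containing at least $K$ factors $\cK_1$ or $\cK_2$. Choosing the positions of the first $K$ such factors, we bound their total by
\[
(Cj\epsilon d_j^3)^K(3/4)^{j-K}\|f\| .
\]
The sum of this over $j$ is $O(\epsilon^K)$. Since $j_*$ is of order $\epsilon^{-1/2}$, we conclude that
\begin{equation}\label{mom}
\av f=\sum_{g+k<K}g_s^{2g}\hbar^k\,b_{g,k}(f)+O(\epsilon^K),
\end{equation}
uniformly over the allowed $Q_1,Q_2$.

\subsection{Free energy and correlators}

The hypotheses are preserved when $Q_i$ is replaced by $tQ_i$ with $0\le t\le1$, and
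\[
g_s^2\,\partial_t\ln Z=-\av{\tfrac1N\tr[Q_1(X)+Q_2(Y)]}.
\]
Integrating \eqref{mom} over $t$ gives the expansion of $\ln Z$.

The moments of the formal model, expanded in the coefficients of $Q_i$, also satisfy \eqref{fix}. At each order in these coefficients the iteration terminates, because every step lowers the degree or raises the order. So each Taylor coefficient of a formal moment is a polynomial in $\hbar$ and $g_s^2$. The coefficients of these polynomials are the Taylor coefficients of the $b_{g,k}(f)$.

Cumulants are polynomials in the moments, so they inherit expansions of the form \eqref{mom}. In the formal model, a cumulant of order $\nu$ is $(-g_s^2)^{\nu-1}$ times a derivative of a one-point function with respect to the couplings; we add couplings of higher degree if needed. Its Taylor coefficients are thus divisible by $g_s^{2\nu-2}$, as polynomials in $\hbar$ and $g_s^2$. By analyticity, all lower powers of $g_s^2$ have vanishing coefficients in the convergent model. Theorem \ref{T4} is proved.

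\section{Conclusion}

The Yang--Yang action, which \cite{BEMP} introduced as a reformulation of the Bethe ansatz, determines the angular integral up to a factor $N!$ for every $\beta$. It governs the WKB expansion and the leading order at large $N$. Its Hessian gives the subleading free energy once the correction in \eqref{f1} is included.

Two problems are not solved here. We expect the expansion of Theorem \ref{T4} to hold for all convex potentials with $\inf V_1''\cdot\inf V_2''>1$, but our inversion of the loop equations works only near the Gaussian point. We also obtain no expansion at fixed $\beta N$, that is, at fixed nonzero $\hbar$ with $N\to\infty$.

\appendix
\section{Hessian of the Yang--Yang action in the angular variables}

We prove \eqref{detg}. Use the coordinates $\delta A=\xi A$. Their Jacobian is $(\det A)^N$, so $\det g''$ is $(\det A)^{-2N}$ times the Hessian determinant in $(\xi,\delta u)$. Put $C=AYA^{-1}$. By \eqref{dg}, this Hessian determinant is, up to sign, the determinant of the linear map
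\[
(\xi,\delta u)\longmapsto\big([X,[\xi,C]]-\xi e\,e^t-e\,\delta u^t,\ \ \xi e\big).
\]
The term $\xi e\,e^t$ is removed by row operations with the second component. The diagonal entries of the first component are then $-\delta u_i$, and they eliminate $\delta u$. The commutator with $X$ multiplies the $(i,l)$ entry by $x_i-x_l$. We are left with $\pm\Delta(x)^2$ times the determinant of
\[
\xi\longmapsto\big({\rm off}[\xi,C],\ \xi e\big),
\]
where ${\rm off}$ denotes the off-diagonal part.

Substitute $\xi=A\zeta A^{-1}$, a change of variables of determinant $1$. Since $A^{-1}e=e$, the map becomes
\[
\zeta\longmapsto\big({\rm off}(A[\zeta,Y]A^{-1}),\ A\zeta e\big).
\]
The first component does not involve the diagonal of $\zeta$, so the map is block triangular. The diagonal of $\zeta$ contributes $\det A$. The commutator with $Y$ contributes $\pm\Delta(y)^2$. The remaining factor is the principal minor of ${\rm Ad}_A$ on off-diagonal matrices.

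Since $\det{\rm Ad}_A=1$, Jacobi's identity for complementary minors shows that this factor equals the principal minor of ${\rm Ad}_{A^{-1}}$ on diagonal matrices. The $(j,i)$ entry of that block is $(A^{-1})_{ji}A_{ij}=J_{ji}$. Multiplying all the factors gives \eqref{detg}.

\end{document}
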